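\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rn}{\R^n}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Po}{{\mathcal P}^n_o}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\CV}{\operatorname{Conv}(\Rn)}
\newcommand{\LC}{\operatorname{LC}(\Rn)}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\GLn}{\operatorname{GL}(n)}
\newcommand{\SLn}{\operatorname{SL}(n)}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oY}{\operatorname{Y}}
\newcommand{\oX}{\operatorname{X}}
\newcommand{\oL}{\operatorname{L}}
\newcommand{\low}[1]{\lfloor #1\rfloor}
\newcommand{\ic}{\mathbin{\Box}}
\renewcommand{\d}{\,\mathrm{d}}

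\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{corollary*}{Corollary}

\title{McMullen's Conjecture on Log-Concave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The analog of McMullen's conjecture is proved for log-concave functions. Every continuous, translation invariant valuation is approximated by linear combinations of volumes of Asplund sums, and the linear images of one exponential function suffice as summands. The homogeneous valuations are classified by valuations on convex bodies in one dimension higher. This yields a McMullen decomposition and a characterization of integrals with respect to the moment measure.
\bigskip

{\noindent 2020 AMS subject classification: 52B45 (26B25, 52A39, 52A41)}
\end{abstract}

\noindent
Let $\mathcal S$ be a subset of a lattice $(\mathcal L,\vee,\wedge)$. A \emph{valuation} on $\mathcal S$ is a map $\oZ:\mathcal S\to\C$ with
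\begin{equation*}
\oZ(f\vee g)+\oZ(f\wedge g)=\oZ(f)+\oZ(g)
\end{equation*}
whenever all four arguments lie in $\mathcal S$. The model case is the set $\K^d$ of convex bodies in $\R^d$, with union and intersection. Much of what is known about the space $\Val(\R^d)$ of continuous, translation invariant valuations on $\K^d$ rests on two theorems. McMullen \cite{mcmullen77} showed that each of its elements is a sum of homogeneous valuations of degrees $0,\dots,d$. He also conjectured \cite{mcmullen80} that the valuations
\begin{equation*}
K\mapsto V_d(K+A),\qquad A\in\K^d,
\end{equation*}
span a dense subspace, where $V_d$ is the volume. This conjecture was proved by Alesker \cite{alesker01}.

For functions, $\vee$ and $\wedge$ are the pointwise maximum and minimum. On super-coercive convex functions, Colesanti, Ludwig \& Mussnig obtained a homogeneous decomposition \cite{clm_hom} and a Hadwiger theorem \cite{clm_hadwiger}, and Knoerr \cite{knoerr_smooth} proved that smooth valuations are dense. All of these results assume that the valuation does not change when a constant is added to the function. For polynomial dependence on the constant, see \cite{knoerr_local}. A decomposition with respect to dilations of the variable was found by Colesanti, Lombardi \& Parapatits \cite{clp} for valuations that are defined and continuous on all quasi-concave functions.

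These results do not cover log-concave functions, which are the standard functional substitute for convex bodies \cite{klartag_milman,colesanti_fragala}. On coercive convex functions, a continuous, translation invariant valuation that ignores additive constants is itself constant \cite{clm_hom}. On the other hand, there are many valuations that depend on both the values and the gradient of a function \cite{clm_hessian}. Classifications are available if the valuation intertwines $\SLn$; see \cite{clm,clm_mink} and Mussnig \cite{mussnig}. Under translation invariance alone, to our knowledge, no counterpart of McMullen's decomposition or of Alesker's theorem has been known.

Our main purpose is to prove McMullen's conjecture in this setting. Throughout, $n\geq 2$, and $\LC$ is the set of upper semicontinuous, log-concave functions $f:\Rn\to[0,+\infty)$, $f\not\equiv0$, that tend to $0$ at infinity. It carries the topology of hypo-convergence (see Section~\ref{sub:functions}). We write $\cV$ for the space of continuous, translation invariant valuations on $\LC$, with the topology of uniform convergence on compact sets. For $q\in\R$, the subspace $\cV^q$ consists of the valuations that are \emph{homogeneous of degree} $q$, meaning that $\oZ(sf)=s^q\oZ(f)$ for all $s>0$. Minkowski addition is replaced by the \emph{Asplund sum}
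\begin{equation*}
(f\star g)(x)=\sup\nolimits_{y\in\Rn} f(y)\,g(x-y).
\end{equation*}
Let $g_0(x)=e^{-(x_1+\dots+x_n)}$ if $x_1,\dots,x_n\geq0$, and $g_0(x)=0$ otherwise.

\begin{Theorem}
\label{thm:dense}
The valuations
\begin{equation}
\label{eq:asplund}
f\mapsto\int_{\Rn}\big(f\star(g_0\circ\vartheta^{-1})\big)^q(x)\d x,
\end{equation}
with $\vartheta\in\GLn$ and $q\in\{1,2,\dots\}$, span a dense subspace of $\cV$. For each fixed real $q>0$, the valuations \eqref{eq:asplund} with $\vartheta\in\GLn$ span a dense subspace of $\cV^q$.
\end{Theorem}

\noindent
In particular, $\cV^q$ is the closed span of the $\GLn$ orbit of a single valuation. Characteristic functions of convex bodies do not suffice as summands (see the end of Section~\ref{se:approx}).

The homogeneous valuations can be described exactly. For $C\subset\R^{n+1}$ and $t\in\R$, set $C[t]=\{z\in C: z_{n+1}\leq t\}$. The \emph{lower envelope} of $K\in\K^{n+1}$ is the function $\low K(x)=\inf\{t:(x,t)\in K\}$ on $\Rn$. Let $\Val^-$ be the space of those $\mu\in\Val(\R^{n+1})$ for which $\mu(K)$ depends only on $\low K$. Valuations are always given the value $0$ at the empty set.

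\begin{Theorem}
\label{thm:hom}
Let $q>0$. A map $\oZ:\LC\to\C$ belongs to $\cV^q$ if and only if there is $\mu\in\Val^-$ such that
\begin{equation*}
\oZ(e^{-u})=q\int_{\R}e^{-qt}\,\mu\big((\epi u)[t]\big)\d t
\end{equation*}
for every $e^{-u}\in\LC$. The valuation $\mu$ is unique, and $\mu\mapsto\oZ$ is an isomorphism of topological vector spaces. For $q\leq0$, the space $\cV^q$ is spanned by $f\mapsto(\max f)^q$.
\end{Theorem}

\noindent
The case $q=0$ is the result from \cite{clm_hom} quoted above.

The grading of $\Val(\R^{n+1})$ can be read off on $\LC$. Let $\Po$ be the set of polytopes in $\Rn$ that contain the origin. For $P\in\Po$, let $\ell_P$ be its gauge function and $\chi_P$ its characteristic function. Put
\begin{equation*}
G_k(s)=1-e^{-s}\sum_{0\leq j<k}\frac{s^j}{j!}.
\end{equation*}
We say that $\oZ\in\cV^q$ has \emph{order} $k$ if
\begin{equation*}
\oZ(e^{-\ell_P}\chi_{TP})=G_k(qT)\,\oZ(e^{-\ell_P})
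\end{equation*}
for all $P\in\Po$ and $T>0$. For example, the functional $k$th intrinsic volume of \cite{bcf,milman_rotem} has degree $1$ and order $k$.

\begin{Theorem}
\label{thm:dec}
Let $q>0$. Every $\oZ\in\cV^q$ can be written in exactly one way as $\oZ_0+\dots+\oZ_n$ with $\oZ_k\in\cV^q$ of order $k$. The valuations of order $0$ are the multiples of $f\mapsto(\max f)^q$. The valuations of order $n$ are precisely the maps
\begin{equation*}
e^{-u}\mapsto\int_{\dom u}\xi(\nabla u(x))\,e^{-qu(x)}\d x,
\end{equation*}
where $\xi:\Rn\to\C$ is continuous and $\xi(y)/|y|\to0$ as $|y|\to+\infty$.
\end{Theorem}

\noindent
For $q=1$, the last expression is the integral of $\xi$ with respect to the moment measure of $e^{-u}$; see \cite{colesanti_fragala,cordero_klartag}. We do not claim such a decomposition for elements of $\cV$ that are not homogeneous. The polynomiality of valuations on Minkowski combinations takes the following form, where $(\lambda\cdot f)(x)=f(x/\lambda)^\lambda$.

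\begin{corollary*}
If $q>0$, $\oZ\in\cV^q$ and $f_1,\dots,f_m\in\LC$, then
\begin{equation*}
(\lambda_1,\dots,\lambda_m)\mapsto\oZ\big((\lambda_1\cdot f_1)\star\dots\star(\lambda_m\cdot f_m)\big)
\end{equation*}
extends from $(0,+\infty)^m$ to a holomorphic function on $\{\lambda\in\C:\operatorname{Re}\lambda>0\}^m$.
\end{corollary*}

\noindent
The method comes from Mussnig's paper \cite{mussnig}. There, homogeneity turns a vertical shift of an epigraph into an exponential factor, cone functions are compared with their truncations, and the finiteness of a limit forces the required relations. Agreement on cone functions then gives agreement everywhere, by a principle from \cite{ludwig_sobolev,clm}. In \cite{mussnig}, the values on cone functions are supplied by $\SLn$ classification theorems, which are not available here. Instead, we truncate an arbitrary epigraph at every height and remove the exponential factor. This produces an element of $\Val(\R^{n+1})$, to which Alesker's theorem applies. The reduction to cone functions is then used in the second summand of the Asplund sum.

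Lower envelopes have been used to pass between functions and bodies by Knoerr \cite{knoerr_support} and Knoerr \& Ulivelli \cite{knoerr_ulivelli}. The operation in Section~\ref{se:weights} is an elementary instance of the idea behind Alesker's product \cite{alesker04}.

\section{Preliminaries}

General references are Schneider \cite{schneider} for convex bodies and Rockafellar \& Wets \cite{rw} for convex functions. The last coordinate of a point in $\R^{n+1}$ is called its \emph{height}, and $B$ is the unit ball of $\R^{n+1}$. Complex values are allowed only for convenience. The real versions of all results follow by taking real parts.

\subsection{Valuations on Convex Bodies}

We abbreviate $\Val=\Val(\R^{n+1})$ and use the norm $\|\mu\|=\sup_{K\subset B}|\mu(K)|$.

\begin{theorem}[\cite{mcmullen77,mcmullen80}; see {\cite[Chapter 6]{schneider}}]
\label{thm:mcmullen}
Every $\mu\in\Val$ is a sum $\mu_0+\dots+\mu_{n+1}$ of elements of $\Val$ with $\mu_k(\lambda K)=\lambda^k\mu_k(K)$ for $\lambda>0$. Here $\mu_0$ is constant and $\mu_{n+1}$ is a multiple of $V_{n+1}$. Moreover, there is a continuous function $\eta$ on $\mathbb S^n$ such that $\mu_n(K)=\int\eta\d S_n(K,\cdot)$, where $S_n(K,\cdot)$ is the surface area measure.
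\end{theorem}

\noindent
By interpolation, $\mu_k(K)$ is a fixed linear combination of the numbers $\mu(K/j)$ with $1\leq j\leq n+2$. Hence there is a constant $c$, depending only on $n$, such that
\begin{equation}
\label{eq:growth}
|\mu(K)|\leq c\,\|\mu\|\,(1+R)^{n+1}\qquad\text{for }K\subset RB.
\end{equation}
The same observation shows that the components of $\mu\in\Val^-$ lie in $\Val^-$. As $V_{n+1}\notin\Val^-$, we have $\mu_{n+1}=0$ in this case.

\begin{theorem}[\cite{alesker01}]
\label{thm:alesker}
The valuations $K\mapsto V_{n+1}(K+A)$ with $A\in\K^{n+1}$ span a dense subspace of $\Val$.
\end{theorem}

\noindent
We will also use Groemer's theorem \cite{groemer}: a continuous valuation on convex bodies satisfies the inclusion-exclusion formula for every finite family of bodies whose union is convex.

\subsection{Convex and Log-Concave Functions}
\label{sub:functions}

The elements of $\LC$ are the functions $e^{-u}$ with $u\in\CV$, where $\CV$ is the set of proper, lower semicontinuous, coercive convex functions $u:\Rn\to(-\infty,+\infty]$. We usually write $U$ for the epigraph $\epi u$. A sequence $u_j$ \emph{epi-converges} to $u$ if $U_j\to U$ in the sense of Painlev\'e and Kuratowski. This defines a metrizable topology on $\CV$ \cite[Chapter 7]{rw}, and hypo-convergence on $\LC$ is its image under $u\mapsto e^{-u}$.

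From now on we identify a valuation $\oZ$ on $\LC$ with the valuation $\oY(u)=\oZ(e^{-u})$ on $\CV$. Homogeneity of degree $q$ then reads
\begin{equation*}
\oY(u+s)=e^{-qs}\,\oY(u),\qquad s\in\R.
\end{equation*}
We need three known facts.

\begin{lemma}[{\cite[Lemmas 8, 12, 15, 16 and 17]{clm}}]
\label{le:known}
\leavevmode
\begin{itemize}
\item[(a)] For every convergent sequence $u_j$ in $\CV$, there are $\alpha>0$ and $\beta\in\R$ such that $u_j(x)>\alpha|x|+\beta$ for all $j$ and $x$.
\item[(b)] The maps $u\mapsto e^{-q\min u}$ for $q\in\R$ and $u\mapsto\int e^{-qu}$ for $q>0$ belong to $\cV^q$.
\item[(c)] An element of $\cV$ that vanishes at $\ell_P+s$ for all $P\in\Po$ and $s\in\R$ is zero.
\end{itemize}
\end{lemma}

\noindent
For $m\in\N$, let $\cC_m$ be the set of $u\in\CV$ with $\min u\leq m$ and $u(x)\geq|x|/m-m$ for all $x$. Every sequence in $\cC_m$ has an epi-convergent subsequence \cite[Theorem 7.6]{rw}. Its limit is convex and obeys the same lower bound. Since the minimizers stay bounded, the limit lies in $\cC_m$, so $\cC_m$ is compact.

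By Lemma~\ref{le:known}(a), every convergent sequence lies in some $\cC_m$. It follows that every compact set does as well. Thus the topology of $\cV$ is given by the seminorms $\|\oY\|_m=\max_{u\in\cC_m}|\oY(u)|$. For $u\in\cC_m$, the set $U[t]$ is empty if $t<-m$, and
\begin{equation}
\label{eq:size}
U[t]\subset c_m(1+|t|)B
\end{equation}
for all $t$, with $c_m$ depending only on $m$.

\begin{lemma}
\label{le:trunc}
Suppose that $C_j\to C$ in $\K^{n+1}$, or that $C_j$ and $C$ are the epigraphs of a convergent sequence in $\CV$ and of its limit. Let $t_0$ be the least height of a point of $C$, and let $t_j\to t\in\R$. If $t>t_0$, then $C_j[t_j]\to C[t]$ in $\K^{n+1}$. If $t<t_0$, then $C_j[t_j]$ is eventually empty.
\end{lemma}
\begin{proof}
The sets $C_j[t_j]$ are uniformly bounded, and all their limit points lie in $C[t]$. This settles the case $t<t_0$. If $t>t_0$, the points of $C$ of height less than $t$ are dense in $C[t]$. Each of them is a limit of points of $C_j$, which eventually lie in $C_j[t_j]$.
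\end{proof}

\noindent
The function $\low{U[t]}$ equals $u$ on $\{u\leq t\}$ and $+\infty$ elsewhere. Its epigraph agrees with $U$ up to height $t$. Therefore $\low{U_j[t_j]}\to u$ whenever $u_j\to u$ and $t_j\to+\infty$. Arguing with subsequences, we see that for every continuous function $\oY$ on $\CV$,
\begin{equation}
\label{eq:exhaust}
\oY(\low{U[t]})\to\oY(u)\quad\text{as }t\to+\infty,\text{ uniformly on compact sets.}
\end{equation}
Note also that, for $K\in\K^{n+1}$, the function $\low{K[t]}$ is determined by $\low K$ and $t$.

The infimal convolution $u\ic w$ is defined by $e^{-u\ic w}=e^{-u}\star e^{-w}$.

\begin{lemma}
\label{le:sums}
The maps $K\mapsto\low K$ and $(u,w)\mapsto u\ic w$ take values in $\CV$ and are continuous. If $\oY$ is a valuation on $\CV$, then $K\mapsto\oY(\low K)$ and $u\mapsto\oY(u\ic w)$ are valuations.
\end{lemma}
\begin{proof}
We have $\epi\low K=K+[0,+\infty)e_{n+1}$, which gives the statement about the first map. Let $u_j,w_j\in\cC_m$, and let $z_j\in U_j$ and $z_j'\in W_j$. If $z_j+z_j'$ is bounded, then so are $z_j$ and $z_j'$, by \eqref{eq:size} and because their heights are at least $-m$. This shows that $U+W$ is closed, hence equal to $\epi(u\ic w)$. It also shows that $U_j+W_j\to U+W$ if $u_j\to u$ and $w_j\to w$. Coercivity follows from $(u\ic w)(x)\geq|x|/m-2m$.

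For the last claim, let $C,D$ be closed convex sets with convex union, and let $E$ be convex. Then
\begin{equation*}
(C\cup D)+E=(C+E)\cup(D+E),\qquad (C\cap D)+E=(C+E)\cap(D+E).
\end{equation*}
The second identity holds because every segment from $C$ to $D$ meets $C\cap D$. Apply these identities with $E=[0,+\infty)e_{n+1}$ and with $E=W$.
\end{proof}

\section{Translation Invariant Valuations on $\LC$}

We introduce the two families of valuations that occur in the theorems, and express members of the second through the first. For $q>0$ and $w\in\CV$, put
\begin{equation*}
\oY_{q,w}(u)=\int_{\Rn}e^{-q(u\ic w)(x)}\d x.
\end{equation*}
By Lemmas~\ref{le:known}(b) and \ref{le:sums}, this expression is jointly continuous in $(u,w)$ and belongs to $\cV^q$ as a function of either variable. We have $g_0=e^{-\ell_S}$ for $S=\conv\{0,e_1,\dots,e_n\}$. So the valuations \eqref{eq:asplund} are the $\oY_{q,\ell_S}$, where $S$ now ranges over the $n$-simplices with a vertex at the origin.

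\begin{lemma}
\label{le:slices}
Let $\rho:\R\to\C$ be continuous with $\rho(t)=O(e^{-\delta t})$ as $t\to+\infty$ for some $\delta>0$, and let $\mu\in\Val$. Then
\begin{equation*}
\oY(u)=\int_\R\rho(t)\,\mu(U[t])\d t
\end{equation*}
defines an element of $\cV$. There are constants $c_m'$, depending only on $m$ and $n$, with
\begin{equation}
\label{eq:bound}
\|\oY\|_m\leq c'_m\,\|\mu\|\int_{-m}^{+\infty}|\rho(t)|\,(1+|t|)^{n+1}\d t.
\end{equation}
\end{lemma}
\begin{proof}
The estimate follows from \eqref{eq:growth} and \eqref{eq:size}. The same bounds and Lemma~\ref{le:trunc} give continuity, by dominated convergence. For fixed $t$, the map $u\mapsto\mu(U[t])$ is a translation invariant valuation, because $C\mapsto C[t]$ commutes with unions, intersections and horizontal translations.
\end{proof}

\noindent
For $q>0$ and $\rho(t)=qe^{-qt}$, we denote this valuation by $\oL_q\mu$. The epigraph of $u+s$, truncated at height $t$, is a translate of $U[t-s]$. Hence $\oL_q$ is a continuous linear map from $\Val$ to $\cV^q$.

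\begin{lemma}
\label{le:mixed}
Let $A\in\K^{n+1}$ and $\mu(K)=V_{n+1}(K+A)$. Let $b$ be the greatest height of a point of $A$. For $s\leq b$, put $A_s=\{a\in A:a_{n+1}\geq s\}$. Then
\begin{equation*}
\oL_q\mu(u)=\int_{-\infty}^b e^{qs}\,\oY_{q,\low{A_s}}(u)\d s.
\end{equation*}
\end{lemma}
\begin{proof}
A point $z$ lies in $U[t]+A$ if and only if $z-a\in U$ for some $a\in A$ with $a_{n+1}\geq z_{n+1}-t$. This means that $s=z_{n+1}-t$ is at most $b$ and $z\in U+A_s$. Substituting $s$ for $t$ and using Tonelli's theorem, we get
\begin{equation*}
\oL_q\mu(u)=\int_{-\infty}^b e^{qs}\int_{U+A_s}q\,e^{-qz_{n+1}}\d z\d s.
\end{equation*}
As $U+A_s$ is the epigraph of $u\ic\low{A_s}$, the inner integral is $\oY_{q,\low{A_s}}(u)$.
\end{proof}

\section{Horizontally Invariant Valuations on $\K^{n+1}$}
\label{se:weights}

Let $\cW$ be the space of continuous valuations on $\K^{n+1}$ that are invariant under translations parallel to $\Rn\times\{0\}$. By Lemma~\ref{le:sums}, the map $K\mapsto\oY(\low K)$ lies in $\cW$ for every $\oY\in\cV$. For $\varphi\in\cW$, write $\varphi^s(K)=\varphi(K+se_{n+1})$.

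We let a function of the height act on $\cW$. For $a\in C^1(\R)$, define
\begin{equation}
\label{eq:weight}
(a\bullet\varphi)(K)=a(T)\,\varphi(K)-\int_{-\infty}^T a'(t)\,\varphi(K[t])\d t,
\end{equation}
where $T$ is any number with $K[T]=K$. The right side does not depend on $T$, since $K[t]=K$ for $t\geq T$.

\begin{lemma}
\label{le:module}
For $a,b\in C^1(\R)$ and $\varphi\in\cW$, the following hold.
\begin{itemize}
\item[(a)] $a\bullet\varphi\in\cW$, and $(a\bullet\varphi)^s=a(\cdot+s)\bullet\varphi^s$.
\item[(b)] $(a\bullet\varphi)(K)$ depends only on the values of $a$ at the heights of points of $K$.
\item[(c)] $1\bullet\varphi=\varphi$ and $a\bullet(b\bullet\varphi)=(ab)\bullet\varphi$.
\end{itemize}
\end{lemma}
\begin{proof}
Each map $K\mapsto\varphi(K[t])$ is a horizontally invariant valuation. By the Blaschke selection theorem, $\varphi$ is bounded on the bodies in any fixed ball. So Lemma~\ref{le:trunc} and dominated convergence show that $a\bullet\varphi$ is continuous. The formula in (a) is a change of variable. For (b), take for $T$ the greatest height in $K$, and note that $K[t]$ is empty below the least height.

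The first identity in (c) is clear. For the second, put $F(t)=\varphi(K[t])$. Then
\begin{equation*}
(b\bullet\varphi)(K[t])=b(t)F(t)-\int_{-\infty}^t b'F
\end{equation*}
for every $t$. Insert this in \eqref{eq:weight}. By Fubini's theorem,
\begin{equation*}
\int_{-\infty}^T a'(t)\Big(\int_{-\infty}^t b'F\Big)\d t=a(T)\int_{-\infty}^T b'F-\int_{-\infty}^T a\,b'F.
\end{equation*}
Hence $(a\bullet(b\bullet\varphi))(K)=a(T)b(T)F(T)-\int_{-\infty}^T(a'b+ab')F$, as claimed.
\end{proof}

\noindent
For $c\in\C$, let $\varepsilon_c(t)=e^{ct}$. An exponential factor can now be removed.

\begin{lemma}
\label{le:untwist}
If $\varphi\in\cW$ satisfies $\varphi^s=e^{cs}\varphi$ for all $s\in\R$, then $\mu=\varepsilon_{-c}\bullet\varphi$ belongs to $\Val$, and $\varphi=\varepsilon_c\bullet\mu$.
\end{lemma}
\begin{proof}
Lemma~\ref{le:module}(a) gives $\mu^s=(e^{-cs}\varepsilon_{-c})\bullet(e^{cs}\varphi)=\mu$. The second claim follows from Lemma~\ref{le:module}(c).
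\end{proof}

\begin{lemma}
\label{le:fejer}
Let $\varphi\in\cW$ and $R>0$. On the set of convex bodies contained in $RB$, the valuation $\varphi$ is a uniform limit of finite sums of valuations $a\bullet\mu$ with $a\in C^1(\R)$ and $\mu\in\Val$.
\end{lemma}
\begin{proof}
Choose $b\in C^1(\R)$ with $b=1$ on $[-R,R]$ and $b=0$ outside $(-2R,2R)$. Put $L=4R$ and
\begin{equation*}
\psi=\sum_{j\in\mathbb Z}(b\bullet\varphi)^{jL}.
\end{equation*}
By Lemma~\ref{le:module}(b), only finitely many terms are non-zero on the bodies in a given ball, so $\psi\in\cW$. For the same reason, $\psi(K)=\varphi(K)$ if $K\subset RB$. Moreover, $\psi^L=\psi$.

The $L$-periodic functions $s\mapsto\psi^s(K)$ with $K\subset RB$ are uniformly bounded and equicontinuous. By Fej\'er's theorem,
\begin{equation*}
\psi=\lim_{N\to\infty}\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)\psi_j,\qquad\text{where}\quad\psi_j=\frac1L\int_0^Le^{-2\pi ijs/L}\,\psi^s\d s,
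\end{equation*}
uniformly on these bodies. Each $\psi_j$ lies in $\cW$ and satisfies $\psi_j^s=e^{2\pi ijs/L}\psi_j$. Now apply Lemma~\ref{le:untwist}.
\end{proof}

\section{Classification of Homogeneous Valuations}

For $P\in\Po$, let $\hat P=\conv(\{0\}\cup(P\times\{1\}))$. Then $(\epi\ell_P)[t]=t\hat P$ for $t\geq0$, and $e^{-\low{T\hat P}}=e^{-\ell_P}\chi_{TP}$ for $T>0$.

\begin{lemma}
\label{le:inversion}
Let $q\in\R$ and $\oY\in\cV^q$. Then
\begin{equation}
\label{eq:inverse}
\mu(K)=e^{qT}\oY(\low K)-q\int_{-\infty}^Te^{qt}\,\oY(\low{K[t]})\d t,\qquad K[T]=K,
\end{equation}
defines an element of $\Val^-$, where the integrand is $0$ if $K[t]$ is empty. For $u\in\CV$ and $T\geq\min u$,
\begin{equation}
\label{eq:truncated}
\oY(\low{U[T]})=e^{-qT}\mu(U[T])+q\int_{-\infty}^Te^{-qt}\mu(U[t])\d t.
\end{equation}
In particular, for $P\in\Po$ and $T>0$,
\begin{equation}
\label{eq:cone}
\oY(\low{T\hat P})=\mu(\{0\})+\int_0^Te^{-qt}\sum_{k=1}^nk\,\mu_k(\hat P)\,t^{k-1}\d t.
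\end{equation}
\end{lemma}
\begin{proof}
The valuation $\varphi(K)=\oY(\low K)$ lies in $\cW$ and satisfies $\varphi^s=e^{-qs}\varphi$. Formula \eqref{eq:inverse} says that $\mu=\varepsilon_q\bullet\varphi$, so $\mu\in\Val$ by Lemma~\ref{le:untwist}. The right side of \eqref{eq:inverse} depends only on $\low K$, whence $\mu\in\Val^-$. Evaluating $\varphi=\varepsilon_{-q}\bullet\mu$ at $U[T]$ gives \eqref{eq:truncated}. For $u=\ell_P$ and $t>0$, we have $\mu(U[t])=\sum_{k=0}^n\mu_k(\hat P)t^k$. An integration by parts yields \eqref{eq:cone}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hom}}

Let $q>0$. We know that $\oL_q$ maps $\Val^-$ continuously into $\cV^q$. Given $\oY\in\cV^q$, define $\mu\in\Val^-$ by \eqref{eq:inverse}, and let $T\to+\infty$ in \eqref{eq:truncated}. The left side tends to $\oY(u)$ by \eqref{eq:exhaust}. The first term on the right tends to $0$ by \eqref{eq:growth} and \eqref{eq:size}. Thus $\oY=\oL_q\mu$.

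To prove uniqueness, let $\oY=\oL_q\nu$ with $\nu\in\Val^-$. The sets $K[t]$ and $(\epi\low K)[t]$ are both empty or have the same lower envelope. Therefore
\begin{equation*}
\oY(\low K)=q\int_\R e^{-qt}\,\nu(K[t])\d t=(\varepsilon_{-q}\bullet\nu)(K).
\end{equation*}
By Lemma~\ref{le:module}(c), $\nu$ is the valuation \eqref{eq:inverse}. The lower envelopes of bodies in $B$ lie in $\cC_2$. So \eqref{eq:inverse} also bounds $\|\mu\|$ by a multiple of $\|\oY\|_2$, and the inverse map is continuous.

Now let $q\leq0$ and $\oY\in\cV^q$. As $T\to+\infty$, the left side of \eqref{eq:cone} tends to the finite limit $\oY(\ell_P)$. Since $q\leq0$, the integral on the right converges only if the polynomial in it is zero. Hence $\oY(\ell_P+s)=\mu(\{0\})e^{-qs}$ for all $P\in\Po$ and $s\in\R$. By Lemma~\ref{le:known}(b) and (c), we obtain $\oY(u)=\mu(\{0\})e^{-q\min u}$ for all $u$.\hfill\qedsymbol

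\subsection{Proof of Theorem~\ref{thm:dec}}

Write $\oY=\oL_q\mu$ with $\mu\in\Val^-$, and set $\oY_k=\oL_q\mu_k$ for $0\leq k\leq n$. Then $\oY=\oY_0+\dots+\oY_n$, and
\begin{equation}
\label{eq:on_cones}
\oY_k(\ell_P)=k!\,q^{-k}\mu_k(\hat P).
\end{equation}
For $k\geq1$, we have $\int_0^Te^{-qt}k\,t^{k-1}\d t=k!\,q^{-k}G_k(qT)$, while $G_0=1$. So \eqref{eq:cone}, applied to $\oY_k$, shows that $\oY_k$ has order $k$.

Conversely, for any decomposition of $\oY$ into valuations $\oX_k\in\cV^q$ of order $k$,
\begin{equation*}
\oY(\low{T\hat P})=\sum_{k=0}^nG_k(qT)\,\oX_k(\ell_P).
\end{equation*}
The functions $G_0,\dots,G_n$ are linearly independent, so $\oX_k(\ell_P)=\oY_k(\ell_P)$. Homogeneity and Lemma~\ref{le:known}(c) give $\oX_k=\oY_k$. In particular, $\oY$ has order $k$ if and only if $\mu=\mu_k$. If $\mu$ is a constant $c$, then $\oL_q\mu(u)=c\,e^{-q\min u}$. This settles order $0$.

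Let $\mu=\mu_n\in\Val^-$. Take $\eta$ from Theorem~\ref{thm:mcmullen} and extend it to a positively $1$-homogeneous function on $\R^{n+1}$. We claim that $\eta$ is linear on the half-space $H=\{z_{n+1}\geq0\}$.

Suppose that $v_1,\dots,v_N\in H$ span $\R^{n+1}$ and have sum $ce_{n+1}$ with $c>0$. By Minkowski's existence theorem \cite[Section 8.2]{schneider}, there is a polytope $K$ with
\begin{equation*}
S_n(K,\cdot)=c\,\delta_{-e_{n+1}}+\sum_{v_i\neq0}|v_i|\,\delta_{v_i/|v_i|}.
\end{equation*}
Only one facet $F$ of $K$ has an outer normal of negative height, and so $\low K=\low F$. The equation $\mu(K)=\mu(F)$ reads
\begin{equation*}
\eta(v_1)+\dots+\eta(v_N)=\eta(ce_{n+1}).
\end{equation*}
Given $v,w\in H$, let $v_3,\dots,v_N$ consist of $\pm e_1,\dots,\pm e_n$, of $e_{n+1}$, and of the negative of the horizontal part of $v+w$. Apply the last equation with $(v_1,v_2)=(v,w)$ and with $(v_1,v_2)=(v+w,0)$. This gives $\eta(v+w)=\eta(v)+\eta(w)$, which proves the claim.

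Subtracting a linear function from $\eta$ does not change $\mu$, so we may assume that $\eta=0$ on $H$. The function $\xi(y)=\eta(y,-1)$ is continuous. Moreover, $\xi(y)/|y|=\eta(y/|y|,-1/|y|)$ tends to $0$ as $|y|\to+\infty$. Conversely, every such $\xi$ arises from a continuous $\eta$ that vanishes on $H$, namely from $\eta(y,-s)=s\,\xi(y/s)$ for $s>0$.

For such $\eta$, only the lower boundary of $K$ contributes to $\int\eta\d S_n(K,\cdot)$. Writing this boundary as a graph, we find (cf.\ \cite{knoerr_ulivelli})
\begin{equation*}
\int\eta\d S_n(K,\cdot)=\int_{\dom\low K}\xi(\nabla\low K(x))\d x.
\end{equation*}
Thus every such $\xi$ defines an $n$-homogeneous element $\mu$ of $\Val^-$, and
\begin{equation*}
\oL_q\mu(u)=q\int_\R e^{-qt}\int_{\{u\leq t\}}\xi(\nabla u(x))\d x\d t=\int_{\dom u}\xi(\nabla u(x))\,e^{-qu(x)}\d x.
\end{equation*}
Fubini's theorem is justified by the same computation for $|\xi|$.\hfill\qedsymbol

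\subsection{Proof of the Corollary}

Let $f_i=e^{-u_i}$. By Lemma~\ref{le:sums}, the function $F(w_1,\dots,w_m)=\oY(w_1\ic\cdots\ic w_m)$ is continuous and belongs to $\cV^q$ in each variable. Apply \eqref{eq:inverse} to one variable after the other. Each step preserves the linear properties in the remaining variables. It also preserves joint continuity, by Lemma~\ref{le:trunc} and dominated convergence. We obtain a continuous function $M$ on $(\K^{n+1})^m$ that belongs to $\Val^-$ in each variable.

Theorem~\ref{thm:mcmullen}, applied in each variable, splits $M$ into continuous functions $M_k$, indexed by $k\in\{0,\dots,n\}^m$, where $M_k$ is $k_i$-homogeneous in the $i$th variable. By \eqref{eq:size}, the function $t\mapsto M_k(U_1[t_1],\dots,U_m[t_m])$ has polynomial growth. It vanishes unless $t_i\geq\min u_i$ for all $i$.

The epigraph of $-\log(\lambda_i\cdot f_i)$ is $\lambda_iU_i$, and $(\lambda_iU_i)[\lambda_it]=\lambda_i(U_i[t])$. So Theorem~\ref{thm:hom}, applied in each variable, shows that the function in the corollary equals
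\begin{equation*}
q^m\sum_k\lambda_1^{k_1+1}\cdots\lambda_m^{k_m+1}\int_{\R^m}e^{-q(\lambda_1t_1+\dots+\lambda_mt_m)}M_k(U_1[t_1],\dots,U_m[t_m])\d t.
\end{equation*}
These Laplace transforms are holomorphic where all $\lambda_i$ have positive real part.\hfill\qedsymbol

\section{Approximation of Translation Invariant Valuations}
\label{se:approx}

We first pass from arbitrary valuations to homogeneous ones.

\begin{lemma}
\label{le:hom_dense}
The sum of the spaces $\cV^q$ with $q\in\{1,2,\dots\}$ is dense in $\cV$.
\end{lemma}
\begin{proof}
Let $\oY\in\cV$ and $\epsilon>0$, and let $\cC\subset\cC_m$ be compact. Put $\varphi(K)=\oY(\low K)$. By \eqref{eq:exhaust}, there is $T>m$ such that $|\oY(u)-\varphi(U[t])|\leq\epsilon$ for all $u\in\cC$ and $t\geq T$. By \eqref{eq:size}, the bodies $U[t]$ with $u\in\cC$ and $t\leq T+1$ lie in a common ball. Lemma~\ref{le:fejer} provides a finite sum $\sum_ja_j\bullet\mu^{(j)}$, with $\mu^{(j)}\in\Val$, that differs from $\varphi$ by at most $\epsilon$ on these bodies.

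Let $\rho\geq0$ be continuous, with integral $1$ and support in $[T,T+1]$. For $u\in\cC$,
\begin{equation*}
\Big|\oY(u)-\sum_j\int_\R\rho(t)\,(a_j\bullet\mu^{(j)})(U[t])\d t\Big|\leq2\epsilon.
\end{equation*}
It remains to approximate a single term, and we drop the index $j$. By \eqref{eq:weight} and Fubini's theorem,
\begin{equation*}
\int_\R\rho(t)\,(a\bullet\mu)(U[t])\d t=\int_\R\tilde\rho(t)\,\mu(U[t])\d t,\qquad\tilde\rho(t)=a(t)\rho(t)-a'(t)\int_t^{+\infty}\rho.
\end{equation*}
The function $\tilde\rho$ is continuous and vanishes for $t\geq T+1$. Hence $e^t\tilde\rho(t)$ is a continuous function of $e^{-t}\in[0,e^m]$. By the Weierstrass approximation theorem, for every $\delta>0$ there are $c_1,\dots,c_N\in\C$ with
\begin{equation*}
\Big|\tilde\rho(t)-\sum_{q=1}^Nc_q\,q\,e^{-qt}\Big|\leq\delta\,e^{-t}\qquad\text{for }t\geq-m.
\end{equation*}
By \eqref{eq:bound}, the term in question differs from $\sum_qc_q\oL_q\mu$ on $\cC_m$ by at most a constant multiple of $\delta$. As $\oL_q\mu\in\cV^q$, this proves the lemma.
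\end{proof}

\noindent
For homogeneous valuations, the reduction to cone functions can be pushed to a single $\GLn$ orbit.

\begin{lemma}
\label{le:orbit}
Let $q>0$ and $\oX\in\cV^q$. If $\oX(\ell_S)=0$ for every $n$-simplex $S$ with a vertex at the origin, then $\oX=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:on_cones}, there is $\nu\in\Val$ such that $\oX(\ell_P)=\nu(\hat P)$ for all $P\in\Po$. By continuity, $\nu(\hat S)=0$ for simplices $S$ of every dimension that have a vertex at the origin. This includes $S=\{0\}$.

Given $P\in\Po$ other than $\{0\}$, triangulate the complex of the faces of $P$ that miss the origin, and join each simplex to the origin. This covers $P$ by simplices $S_1,\dots,S_N$ all of whose intersections are simplices with a vertex at the origin. We have $\hat P=\bigcup_i\hat S_i$, and $S\mapsto\hat S$ commutes with intersections. So $\nu(\hat P)=0$ by the inclusion-exclusion formula. Homogeneity and Lemma~\ref{le:known}(c) now give $\oX=0$.
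\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}

In view of Lemma~\ref{le:hom_dense}, it is enough to prove the second statement. Fix $q>0$. Let $\Lambda$ be a continuous linear functional on $\cV^q$ that vanishes at $\oY_{q,\ell_S}$ for every $n$-simplex $S$ with a vertex at the origin. By the Hahn--Banach theorem, we have to show that $\Lambda=0$.

The functional $\Lambda$ is dominated by a multiple of some $\|\cdot\|_m$. By the theorems of Hahn--Banach and Riesz, there is a complex Borel measure $\sigma$ on the compact space $\cC_m$ such that $\Lambda(\oY)=\int\oY\d\sigma$. Consider
\begin{equation*}
\oX(w)=\Lambda(\oY_{q,w})=\int_{\cC_m}\oY_{q,w}(u)\d\sigma(u),\qquad w\in\CV.
\end{equation*}
The integrand is jointly continuous and belongs to $\cV^q$ as a function of $w$. Hence $\oX\in\cV^q$. By assumption and Lemma~\ref{le:orbit}, $\oX$ vanishes identically.

Now let $\mu(K)=V_{n+1}(K+A)$ with $A\in\K^{n+1}$. Since $0\leq\oY_{q,\low{A_s}}\leq\oY_{q,\low A}$, we may apply Fubini's theorem to the formula in Lemma~\ref{le:mixed}. This gives
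\begin{equation*}
\Lambda(\oL_q\mu)=\int_{-\infty}^be^{qs}\,\oX(\low{A_s})\d s=0.
\end{equation*}
The functional $\Lambda\circ\oL_q$ is continuous on $\Val$, so it is zero by Theorem~\ref{thm:alesker}. By Theorem~\ref{thm:hom}, $\oL_q$ maps onto $\cV^q$. Therefore $\Lambda=0$.\hfill\qedsymbol

\bigskip\noindent
We close with two remarks on Theorem~\ref{thm:dense}.

First, the proof of Lemma~\ref{le:hom_dense} evaluates $\oY$ only on $\cC$ and on lower envelopes of convex bodies, and the latter are super-coercive. So the valuations \eqref{eq:asplund} also approximate, uniformly on compact sets, every continuous, translation invariant valuation that is defined only on super-coercive convex functions. No assumption on its behavior under the addition of constants is needed.

Second, sums with characteristic functions do not suffice. Put $f_\lambda(x)=f(x/\lambda)$. For $K\in\K^n$, the expression
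\begin{equation*}
\int_{\Rn}(f_\lambda\star\chi_K)^q(x)\d x=\int_0^{\max f^q}V_n(\lambda\{f^q\geq r\}+K)\d r
\end{equation*}
is a polynomial in $\lambda>0$ of degree at most $n$. This property passes to linear combinations and limits. However, for $f(x)=e^{-|x|}$, the valuation in Theorem~\ref{thm:dec} with $\xi(y)=e^{-|y|}$ takes at $f_\lambda$ the value $c\,\lambda^ne^{-1/\lambda}$ with $c>0$.

\end{document}
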